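\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\one}{\mathbf{1}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\Rs}{R^{\star}}
\DeclareMathOperator{\Diag}{Diag}

\begin{document}

\title{Exact Conditions for Existence and Uniqueness of Rate-Constrained Equilibria in Gaussian Parallel Interference Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the game in which $Q$ links share $N$ Gaussian subchannels and each link seeks the least power that meets its rate target. Pang, Scutari, Facchinei and Wang characterized the existence and uniqueness of an equilibrium for $N=1$. For $N>1$ they gave sufficient conditions, which require interference exponentially small in the total rates. We obtain an exact answer for all $Q$, all $N$ and all rates when the normalized gain matrix of each subchannel is the inverse of a row diagonally dominant M-matrix: there is at most one equilibrium, and it exists if and only if a noise-free test is passed. This class contains all two-user weak interference channels and, under rate-independent conditions, the usual upstream DSL and path-loss models. It is maximal, since admitting any other matrix destroys uniqueness. For arbitrary channels, we show that the known existence condition is needed on only one subchannel, that $1/(e^{R}+1)$ is the exact interference threshold for guaranteed uniqueness at rate $R$, and that deciding existence is NP-hard. Convergent distributed algorithms are also given.
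\end{abstract}

\section{Introduction and Motivation}

In a Digital Subscriber Line (DSL) binder or an uncoordinated multicarrier network, several links use the same subchannels and each receiver treats the other signals as noise. The links then interact only through their power spectra, and a decentralized design leads to a noncooperative game. The most studied one is the rate maximization game \cite{YGC,LP,SPB}. It always has an equilibrium, but it promises no link a particular rate.

Rate guarantees are built into the \emph{power minimization game} of Pang, Scutari, Facchinei and Wang \cite{PSFW}, in which link $q$ minimizes its power subject to a rate target $\Rs_q$. A Generalized Nash Equilibrium (GNE) of this game need not exist. By \cite[Theorem 5]{PSFW}, one exists if a certain matrix $Z_k(\Rs)$ is a P-matrix for every subchannel $k$. This means that each subchannel could carry the entire traffic by itself. That theorem is deduced from a more general condition on a noiseless version of the game \cite[Theorem 23]{PSFW}. Uniqueness, and convergence of the Iterative Waterfilling Algorithm (IWFA), are proved for cross gains of order $e^{-2\Rs_q}$ \cite[Theorems 9, 14 and 18]{PSFW}. The authors ask whether their existence conditions are tight, and settle the case $N=1$ of a single subchannel \cite[Proposition 11]{PSFW}.

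Bacci, Belmega, Mertikopoulos and Sanguinetti \cite{BBMS} later embedded the game in an energy-efficiency game and gave a sufficient condition for uniqueness by a contraction argument; see also the survey \cite{HL}. For $N>1$ we know of no earlier necessary and sufficient condition for existence, and of no uniqueness condition that is independent of the rates. The dependence on the rates is a serious limitation, because $\Rs_q$ is a sum over subchannels and normally grows linearly with $N$.

Our main result removes this limitation. We say that a subchannel is of \emph{potential type} if the inverse of its noise-normalized gain matrix has nonpositive off-diagonal entries and nonnegative row sums. If all subchannels are of potential type, then the noiseless condition is necessary as well as sufficient for existence (Theorem \ref{th:exact}), and there is at most one GNE for every rate profile (Theorem \ref{th:unique}). No larger class of subchannels has this uniqueness property (Theorem \ref{th:maximal}). In particular, weak interference implies uniqueness at all rates for two users, while for three or more users no bound on the size of the cross gains does.

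We also strengthen the theorems of \cite{PSFW} for arbitrary channels. For existence, ``for every $k$'' can be replaced by ``for some $k$'', and by a still weaker condition (Theorem \ref{th:split}). For uniqueness and convergence, the admissible interference rises from order $e^{-2R}$ to $1/(e^R+1)$, which is optimal for every $R$ (Theorem \ref{th:general} and Proposition \ref{pr:sharp}). An efficient exact test for all channels is impossible unless $\mathrm P=\mathrm{NP}$ (Proposition \ref{pr:np}).

The main proofs take the water levels as the unknowns. For fixed levels, the game splits into one linear complementarity problem per subchannel, as in the analysis of rate maximization in \cite{LP,AAG}. On subchannels of potential type, the rates respond to the levels as the supplies of gross substitutes respond to prices. This permits a scaling argument of the kind used in \cite{ABH,Yates}. The form of Theorem \ref{th:maximal} is modeled on the maximal domain theorem for gross substitutes \cite{GS}. The matrices themselves are classical in discrete potential theory \cite{DMS}; the name has no connection with potential games.

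Section \ref{sec:model} sets up the game. Section \ref{sec:main} states the results on existence and uniqueness and shows in what sense they are optimal. Section \ref{sec:alg} treats distributed algorithms, and Section \ref{sec:concl} concludes. The proofs are in Appendices \ref{app:split}--\ref{app:alg}.

\section{System Model and Problem Formulation}\label{sec:model}

\subsection{System model}

The users are indexed by $\Omega=\{1,\dots,Q\}$, with $Q\ge2$, and the subchannels by $k=1,\dots,N$. On subchannel $k$, the power gain from transmitter $r$ to receiver $q$ is $|H_{qr}(k)|^2\ge0$, with $|H_{qq}(k)|^2>0$. The noise variance at receiver $q$ is $\sigma_q^2(k)>0$, and the power of user $q$ is $p_q(k)\ge0$. Put
\begin{equation}\label{eq:norm}
n_q(k)=\frac{\sigma_q^2(k)}{|H_{qq}(k)|^2},\qquad x_q(k)=\frac{p_q(k)}{n_q(k)},\qquad
\beta_{qr}(k)=\frac{|H_{qr}(k)|^2\,\sigma_r^2(k)}{|H_{rr}(k)|^2\,\sigma_q^2(k)}\quad(r\ne q).
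\end{equation}
The \emph{interference matrix} $B_k$ has off-diagonal entries $\beta_{qr}(k)$ and diagonal entries $\beta_{qq}(k)=0$. The rate of user $q$, in nats, is
\[
R_q(x)=\sum_{k=1}^N\log\Big(1+\frac{x_q(k)}{y_q(k)}\Big),\qquad\text{where}\quad y(k)=\one+B_kx(k).
\]
Every choice of positive numbers $n_q(k)$ and of nonnegative matrices $B_k$ with zero diagonal comes from some channel. Vector inequalities, including strict ones, are componentwise. We write $\rho(\cdot)$ for the spectral radius and $\mathbf e_r$ for the $r$-th unit vector.

A Z-matrix has nonpositive off-diagonal entries, and a P-matrix has positive principal minors. We use two standard facts.
\begin{itemize}
\item[(F1)] For a Z-matrix $Z$ the following are equivalent \cite[Theorem 6.2.3]{BP}: $Z$ is a P-matrix; $Z^{-1}$ exists and is nonnegative; no nonzero $d\ge0$ has $Zd\le0$; $DZ+Z^TD$ is positive definite for some positive diagonal $D$. If $Z=I-C$ with $C\ge0$, they are equivalent to $\rho(C)<1$.
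\item[(F2)] If $U$ is a P-matrix, the problem $0\le x\perp Ux-b\ge0$ has exactly one solution for each $b$, and this solution is Lipschitz in $b$ \cite[Sections 3.3 and 7.3]{CPS}.
\end{itemize}

\subsection{Game theoretic formulation}

Fix a rate profile $\Rs>0$. In the game $\G$, user $q$ minimizes $\sum_kp_q(k)$ subject to $R_q\ge\Rs_q$, given the powers of the others. Its unique best response is the waterfilling allocation \cite[Lemma 1]{PSFW}
\begin{equation}\label{eq:wf}
x_q(k)=\big(\lambda_q/n_q(k)-y_q(k)\big)^+,
\end{equation}
where the water level $\lambda_q>0$ is determined by $R_q=\Rs_q$. A GNE is an allocation in which all users play best responses. It is convenient to let the levels and the noise vary freely.

\begin{definition}
Let $B$ be an interference matrix, $\ell\in\mathbb R_+^Q$ and $\nu\ge0$. A \emph{state} for $(\ell,\nu)$ is a solution of
\begin{equation}\label{eq:state}
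x=(\ell-\nu\one-Bx)^+,\qquad\text{equivalently}\qquad 0\le x\perp(I+B)x+\nu\one-\ell\ge0 .
\end{equation}
The rate of user $q$ in this state is $0$ if $x_q=0$, and otherwise it is
\begin{equation}\label{eq:rate}
\log\Big(1+\frac{x_q}{\nu+(Bx)_q}\Big)=-\log\Big(1-\frac{x_q}{\ell_q}\Big)\in(0,\infty].
\end{equation}
For $\lambda\in\mathbb R_+^Q$, a \emph{$(\lambda,\nu)$-profile} consists of a state of each $B_k$ for $(\ell(k),\nu)$, where $\ell_q(k)=\lambda_q/n_q(k)$. Its \emph{rate vector} is obtained by adding the rates over $k$. A \emph{noiseless profile} is a $(\lambda,0)$-profile with $\lambda\neq0$.
\end{definition}

The GNEs are exactly the $(\lambda,1)$-profiles with rate vector $\Rs$, and a GNE determines its $\lambda$. Multiplying $x$, $\lambda$ and $\nu$ by the same positive number gives a profile with the same rate vector. In terms of powers, a noiseless profile solves
\begin{equation}\label{eq:noiseless}
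p_q(k)=\Big(\lambda_q-\sum_{r\ne q}\frac{|H_{qr}(k)|^2}{|H_{qq}(k)|^2}\,p_r(k)\Big)^+ .
\end{equation}
Thus the noise variances play no role in the following condition, which is the hypothesis of \cite[Theorem 23]{PSFW}:
\begin{equation}\tag{N}\label{eq:N}
\text{no noiseless profile has rate vector }\le\Rs .
\end{equation}

\section{Existence and Uniqueness of a Generalized Nash Equilibrium}\label{sec:main}

\subsection{Existence of a generalized Nash equilibrium}

We begin with arbitrary channels. For $R\in\mathbb R_+^Q$ let
\[
Z_k(R)=I-\Diag\big(e^{R_q}-1\big)B_k .
\]
This is the matrix $Z_k$ of \cite{PSFW} up to positive row and column scalings, which do not affect the P-property.

\begin{theorem}\label{th:split}
Suppose that, for every decomposition $\Rs=R(1)+\dots+R(N)$ into nonnegative vectors, at least one of the matrices $Z_k(R(k))$ is a P-matrix. Then the set of GNEs of $\G$ is nonempty and bounded. The hypothesis holds in each of the following cases:
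\begin{itemize}
\item[(a)] $Z_k(\Rs)$ is a P-matrix for at least one $k$;
\item[(b)] $\sum_q\Rs_q<2\sum_k\log\big(1+1/\rho(B_k)\big)$, where $1/0=\infty$.
\end{itemize}
\end{theorem}
\begin{proof} See Appendix \ref{app:split}. \end{proof}

To obtain an exact condition we introduce the following class.

\begin{definition}
An interference matrix $B$ is of \emph{potential type} if $I+B$ is nonsingular, $M=(I+B)^{-1}$ is a Z-matrix, and $M\one\ge0$. It is of \emph{strict} potential type if moreover $M\one>0$.
\end{definition}

This property is checked by one matrix inversion per subchannel. It involves neither $\Rs$ nor $N$.

\begin{theorem}\label{th:exact}
Let every $B_k$ be of potential type. Then each $\lambda\ge0$ has exactly one $(\lambda,0)$-profile; denote its rate vector by $F^0(\lambda)$. For every $\Rs>0$ the following are equivalent:
\begin{itemize}
\item[(a)] $\G$ has a GNE;
\item[(b)] $F^0(\lambda)>\Rs$ for some $\lambda>0$;
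\item[(c)] condition \eqref{eq:N} holds, that is, no nonzero $\lambda\ge0$ has $F^0(\lambda)\le\Rs$.
\end{itemize}
\end{theorem}
\begin{proof} See Appendix \ref{app:exact}. \end{proof}

Both existence and nonexistence are therefore certified by a single vector of $Q$ water levels. In two basic cases the test is explicit.

\begin{corollary}\label{cor:explicit}
Let every $B_k$ be of potential type.
\begin{itemize}
\item[(a)] If the gains $|H_{qr}(k)|^2$ do not depend on $k$, a GNE exists if and only if $Z_1(\Rs/N)$ is a P-matrix.
\item[(b)] Let $Q=2$, $a_k=|H_{12}(k)|^2/|H_{11}(k)|^2>0$ and $b_k=|H_{21}(k)|^2/|H_{22}(k)|^2>0$. A GNE exists if and only if, for some $t>0$,
\[
\Rs_1<\sum_k\log^+\frac{(1-a_kb_k)\,t}{a_k(1-b_kt)^+}\qquad\text{and}\qquad
\Rs_2<\sum_k\log^+\frac{1-a_kb_k}{b_k(t-a_k)^+}.
\]
Here $\log^+=\max(\log,0)$, and a zero denominator gives $\infty$.
\end{itemize}
\end{corollary}
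\begin{proof} See Appendix \ref{app:examples}. \end{proof}

The next proposition lists channels to which these results apply. Part (b) is close to the path product criteria of \cite{JS}, and part (c) is a case of a theorem on ultrametric matrices \cite{MMS}.

\begin{proposition}\label{pr:examples}
An interference matrix is of strict potential type in each of the following cases.
\begin{itemize}
\item[(a)] $Q=2$ and $\beta_{12},\beta_{21}<1$.
\item[(b)] $\sum_r\beta_{qr}<1$ for all $q$, and $\sum_s\beta_{qs}\beta_{sr}\le\beta_{qr}$ for all $q\ne r$.
\item[(c)] $\beta_{qr}=c\min(L_q,L_r)<1$ for $q\neq r$, where $c,L_1,\dots,L_Q>0$.
\item[(d)] $\beta_{qr}=(d_{rr}/d_{qr})^a$ for $q\ne r$, where $a>0$, $d_{qr}>0$ is the distance from transmitter $r$ to receiver $q$, and for every $q$ both $\sum_{s\ne q}(d_{ss}/d_{qs})^a$ and $\sum_{s\ne q}(d_{ss}/d_{sq})^a$ are at most $3^{-a}/2$.
\end{itemize}
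\end{proposition}
\begin{proof} See Appendix \ref{app:examples}. \end{proof}

\begin{remark}
Case (a) is the weak interference regime of the two-user channel. When the receivers have equal noise, case (c) is the usual model of upstream far-end crosstalk in DSL, with line lengths $L_q$ and $c$ proportional to the squared frequency. Case (d) is then the path-loss model with exponent $a$. The separation it requires does not grow with the rates.
\end{remark}

\begin{remark}
Let $\mathbf H_k=[\,|H_{qr}(k)|^2\,]$ and $\sigma^2(k)=(\sigma_q^2(k))_q$. By \eqref{eq:norm}, $B_k$ is of potential type exactly when $\mathbf H_k^{-1}$ exists, is a Z-matrix, and satisfies $\mathbf H_k^{-1}\sigma^2(k)\ge0$. The last inequality holds for $\sigma^2(k)=\mathbf H_k\one$. Hence, whenever all the $\mathbf H_k^{-1}$ are Z-matrices, \eqref{eq:N} is necessary for a GNE to exist for all noise variances. For such gains the converse of \cite[Theorem 23]{PSFW} is true.
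\end{remark}

\subsection{Uniqueness of the generalized Nash equilibrium}

On subchannels of potential type, uniqueness needs no further assumption.

\begin{theorem}\label{th:unique}
Let every $B_k$ be of potential type. Then $\G$ has at most one GNE for every $\Rs>0$. On the set of rate profiles for which the GNE exists, each water level is a nondecreasing function of $\Rs$.
\end{theorem}
\begin{proof} See Appendix \ref{app:exact}. \end{proof}

For other channels the rates must enter the condition. Suppose that all the $Z_k(\Rs)$ are P-matrices. Put $\gamma_q=e^{\Rs_q}-1$, $\Gamma=\Diag(\gamma_q)$, and
\[
\bar y(k)=(I-B_k\Gamma)^{-1}\one,\qquad \widehat\beta_{qr}(k)=\beta_{qr}(k)\,\bar y_r(k),\qquad \widehat B=\big[\max_k\widehat\beta_{qr}(k)\big].
\]
These are the coefficients $\widehat\beta$ of \cite{PSFW}. The uniqueness condition of \cite[Theorem 9]{PSFW} is equivalent to $\rho\big(\widehat B\Diag(e^{2\Rs_q})\big)<1$.

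\begin{theorem}\label{th:general}
Let all the $Z_k(\Rs)$ be P-matrices. Then $\G$ has exactly one GNE if one of the following holds:
\begin{itemize}
\item[(C1)] $\sum_r\widehat\beta_{qr}(k)<1/2$ for all $q$ and $k$;
\item[(C2)] $\rho\big(\widehat B\Diag\big(\sqrt{1+\gamma_q^2}\,\big)\big)<1$.
\end{itemize}
With $\Rs_{\max}=\max_q\Rs_q$, both the P-matrix hypothesis and (C1) follow from
\begin{equation}\label{eq:threshold}
\sum_r\beta_{qr}(k)<\frac1{e^{\Rs_{\max}}+1}\qquad\text{for all $q$ and $k$.}
\end{equation}
\end{theorem}
\begin{proof} See Appendix \ref{app:general}. \end{proof}

Since $\sqrt{1+\gamma_q^2}<e^{\Rs_q}$, condition (C2) covers every game covered by \cite[Theorem 9]{PSFW}. For equal noise variances and a common rate $R$, the counterpart of \eqref{eq:threshold} in \cite[Corollary 10]{PSFW} is $\sum_r\max_k\beta_{qr}(k)<1/(e^{2R}+e^R-1)$.

\subsection{On the conditions for existence and uniqueness}

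One would like Theorems \ref{th:exact} and \ref{th:unique} to hold for all channels with weak enough interference. They do not, and the potential type is exactly what uniqueness requires. For $0<\varepsilon<1$ let $E_\varepsilon=\varepsilon(\one\one^T-I)$. This matrix is of potential type by Proposition \ref{pr:examples}(c).

\begin{theorem}\label{th:maximal}
Let $B$ be any $Q\times Q$ interference matrix that is not of potential type, and let $0<\varepsilon<1$.
\begin{itemize}
\item[(a)] Some $Q$-user game with all $B_k\in\{B,E_\varepsilon\}$ has at least two GNEs.
\item[(b)] If $I+B$ is nonsingular and $B$ has no zero row, some such game has a GNE although \eqref{eq:N} fails.
\end{itemize}
Consequently, let $\mathcal B$ be a set of $Q\times Q$ interference matrices that contains some $E_\varepsilon$. Every game with all $B_k\in\mathcal B$ has at most one GNE if and only if every member of $\mathcal B$ is of potential type.
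\end{theorem}
\begin{proof} See Appendix \ref{app:neg}. \end{proof}

For example, let $Q\ge3$ and let $\beta_{12}=\beta_{23}=\varepsilon$ be the only nonzero entries of $B$. Then $M_{13}=\varepsilon^2>0$, and $M_{13}$ stays positive if the other cross gains are positive and small enough. Both failures therefore occur under arbitrarily weak interference. Theorem \ref{th:maximal} concerns classes of subchannels; an individual game outside the class may still have a unique GNE.

We next show that \eqref{eq:threshold} and (C1) are sharp at every rate. The same example shows that the existence condition of \cite[Theorem 5]{PSFW} does not imply uniqueness.

\begin{proposition}\label{pr:sharp}
Let $R>0$ and $1/(e^R+1)<\beta<1/(e^R-1)$. There is a game with at least two GNEs in which $\Rs=R\one$ and all row sums of all the $B_k$ equal $\beta$. In this game all the $Z_k(\Rs)$ are P-matrices, and $\sum_r\widehat\beta_{qr}(k)=\beta/(1-\beta(e^R-1))$, which tends to $1/2$ as $\beta\downarrow1/(e^R+1)$.
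\end{proposition}

Finally, there is a computational obstacle to an exact existence test for all channels.

\begin{proposition}\label{pr:np}
Deciding whether $\G$ has a GNE is NP-hard, even when $N=2$, all $n_q(k)=1$, all $\Rs_q=\log9$ and all $\beta_{qr}(k)\in\{0,\frac12,2\}$.
\end{proposition}
\begin{proof}[Proofs] See Appendix \ref{app:neg}. \end{proof}

\noindent\textbf{Numerical example.} Take two users and $N=32$ identical subchannels, with unit direct gains and noise variances, cross gains $10^{-2}$, and a common rate target. Theorem 5 of \cite{PSFW} gives existence below $\log_2101\approx6.7$ bits per user, summed over the subchannels. Theorem 9 of \cite{PSFW} gives uniqueness below about $3.3$ bits. By Corollary \ref{cor:explicit}(a) and Theorem \ref{th:unique}, there is exactly one GNE below $32\log_2101\approx213$ bits, and there is none from that value on.

\section{Distributed Algorithms}\label{sec:alg}

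\subsection{Asynchronous iterative waterfilling algorithm}

In the totally asynchronous IWFA \cite{BT,SPB}, an arbitrary set of users applies \eqref{eq:wf} at each time, possibly against outdated powers of the others. Every user updates infinitely often, and the time stamps of the powers that are used tend to infinity. The sequential and simultaneous IWFAs are special cases. The asynchronous case was left open in \cite{PSFW}.

\begin{theorem}\label{th:async}
Under the hypotheses of Theorem \ref{th:general}, the totally asynchronous IWFA converges to the GNE from every nonnegative starting point.
\end{theorem}
\begin{proof} See Appendix \ref{app:general}. \end{proof}

\begin{remark}
The IWFA does not cover the range of Theorem \ref{th:unique}. Let $Q=N=2$, $B_1=E_{1/2}$, $B_2=0$, $n(1)=(1,1)$, $n(2)=(50,26)$ and $\Rs=(\log100,\log2.08)$. The unique GNE has $\lambda=(100,52)$, $x(1)=(98,2)$ and $x(2)=(1,1)$. Near it, the best responses satisfy
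\[
x_q(1)=\sqrt{e^{\Rs_q}\,n_q(2)\,y_q(1)}-y_q(1).
\]
Their slopes with respect to the other user's power on subchannel 1 are $12$ and $-0.24$. The product is $-2.88$, so the GNE is repelling for both the sequential and the simultaneous IWFA.
\end{remark}

\subsection{Water-level adaptation algorithm}

The instability disappears if the water levels move slowly. Given step sizes $\alpha,\eta>0$, start from any $x^{(0)}\ge0$ and $\lambda^{(0)}>0$. For $i=0,1,\dots$, every user $q$ computes
\begin{equation}\label{eq:alg}
\begin{aligned}
x_q^{(i+1)}(k)&=\Big((1-\alpha)\,x_q^{(i)}(k)+\alpha\big[\lambda_q^{(i)}/n_q(k)-y_q^{(i)}(k)\big]\Big)^+,\qquad k=1,\dots,N,\\
\lambda_q^{(i+1)}&=\lambda_q^{(i)}\exp\big(\eta\,[\Rs_q-R_q(x^{(i)})]\big).
\end{aligned}
\end{equation}
A user needs only its own channel and the noise plus interference that it measures. The idea of a slow adjustment driven by the rate error goes back to \cite{YGC}, where it is applied to the power budgets.

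\begin{theorem}\label{th:alg}
Let every $B_k$ be of strict potential type. There is $\alpha_0>0$, depending only on the $B_k$, with the following property. For every $\alpha\in(0,\alpha_0]$, every rate profile that admits a GNE, and every starting point, iteration \eqref{eq:alg} converges geometrically to the GNE for all sufficiently small $\eta>0$.
\end{theorem}
\begin{proof} See Appendix \ref{app:alg}. \end{proof}

\section{Conclusions}\label{sec:concl}

On subchannels of potential type, the multicarrier power minimization game retains the main features of scalar power control. A noise-free test decides whether an equilibrium exists, and the equilibrium is unique. In the strict case it is reached by a distributed algorithm. No larger class of subchannels guarantees uniqueness at all rates. For arbitrary channels we have weakened the known conditions for existence, uniqueness and convergence, found the exact uniqueness threshold in terms of the total interference, and shown that deciding existence is NP-hard.

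The admissible step $\eta$ in Theorem \ref{th:alg} depends on the game and on the starting point. A rule for choosing it from local measurements remains to be found.

\appendix

\section{Proof of Theorem \ref{th:split}}\label{app:split}

We first record a \emph{closedness property}. Suppose that $x^m$ is a $(\lambda^m,\nu_m)$-profile and that $(\lambda^m,\nu_m)\to(\lambda,\nu)$. Since $x^m_q(k)\le\lambda_q^m/n_q(k)$, a subsequence converges, and its limit $x$ is a $(\lambda,\nu)$-profile. Along this subsequence, the rate vector of $x$ is at most the lower limit of the rate vectors of $x^m$. Indeed, the rate \eqref{eq:rate} is continuous into $[0,\infty]$ at points with $x_q>0$, and the rate is zero when $x_q=0$.

The following lemma is \cite[Theorem 23]{PSFW}. We include a short proof, which also allows zero cross gains.

\begin{lemma}\label{lem:N}
If \eqref{eq:N} holds, the set of GNEs is nonempty and bounded.
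\end{lemma}
\begin{proof}
For an integer $m\geq 1$, replace $\lambda_q$ by $\min(\lambda_q,m)$ in the best response \eqref{eq:wf}. The resulting map is continuous and sends the box $\{0\le x_q(k)\le m/n_q(k)\}$ into itself, so it has a fixed point. This is a $(\lambda^m,1)$-profile with rate vector at most $\Rs$, and it is a GNE unless $\|\lambda^m\|_\infty=m$.

Thus, if the set of GNEs is empty or unbounded, there are $(\lambda^m,1)$-profiles with rate vectors at most $\Rs$ and $\|\lambda^m\|_\infty\to\infty$. Divide them by $\|\lambda^m\|_\infty$ and pass to a subsequence. By closedness we obtain a noiseless profile that violates \eqref{eq:N}.
\end{proof}

To prove the theorem, suppose that a noiseless profile $x$ has rate vector at most $\Rs$. Increase its rates on the individual subchannels to vectors $R(k)$ that add up to $\Rs$. By \eqref{eq:rate}, $Z_k(R(k))\,x(k)\le0$ for every $k$. Moreover $x(k)\neq0$, since $x(k)=0$ would force $\lambda=0$ in \eqref{eq:state}. By (F1), none of the $Z_k(R(k))$ is a P-matrix, contrary to the hypothesis. Hence \eqref{eq:N} holds and Lemma \ref{lem:N} applies.

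In case (a) the hypothesis holds because $R(k)\le\Rs$ and the spectral radius is monotone on nonnegative matrices. For case (b), suppose that $Z_k(R(k))$ is not a P-matrix. Let $S=\Diag(e^{R_q(k)}-1)$, and let $s_1,s_2$ be its two largest diagonal entries. As $B_k$ has zero diagonal,
\[
1\le\rho(SB_k)=\rho(S^{1/2}B_kS^{1/2})\le\sqrt{s_1s_2}\,\rho(B_k).
\]
Since $(1+s_1)(1+s_2)\ge(1+\sqrt{s_1s_2})^2$, we get $\sum_qR_q(k)\ge2\log(1+1/\rho(B_k))$. Under (b) this cannot hold for every $k$. \qed

\section{Proof of Theorems \ref{th:exact} and \ref{th:unique}}\label{app:exact}

\subsection{Matrices of potential type}

The following inheritance property is well known \cite{DMS}.

\begin{lemma}\label{lem:inherit}
Let $B$ be of potential type. Then $I+B$ is a P-matrix. For every nonempty $A\subseteq\Omega$, the matrix $M^A=(I+B_{AA})^{-1}$ is a Z-matrix and a P-matrix, and $M^A\one\ge(M\one)_A\ge0$.
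\end{lemma}
\begin{proof}
The Z-matrix $M$ has a nonnegative inverse, so it is a P-matrix by (F1). Inverses and principal submatrices of P-matrices are P-matrices. Hence $I+B$ and $M^A$ are P-matrices. Let $C=\Omega\setminus A$, which we may assume nonempty, and let $h=M\one$. The Schur complement formula gives
\[
M^A=M_{AA}-M_{AC}M_{CC}^{-1}M_{CA},\qquad M^A\one=h_A-M_{AC}M_{CC}^{-1}h_C .
\]
Here $M_{CC}^{-1}\ge0$ by (F1), while $M_{AC}\le0$, $M_{CA}\le0$ and $h\ge0$. The remaining claims follow.
\end{proof}

For the rest of this appendix, every $B_k$ is of potential type. By (F2), each $(\lambda,\nu)$ then has exactly one profile, which is Lipschitz in $(\lambda,\nu)$. In particular, $F^0$ is well defined.

\subsection{A comparison principle}

\begin{lemma}\label{lem:comp}
Let $\lambda>0$, $0\le\lambda'\le\lambda$ and $0\le\nu'\le\nu$, and suppose that $S=\{q:\lambda'_q=\lambda_q\}$ is nonempty. Let $R$ and $R'$ be the rate vectors of the $(\lambda,\nu)$-profile $x$ and of the $(\lambda',\nu')$-profile $x'$.
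\begin{itemize}
\item[(i)] $R'_q\ge R_q$ for all $q\in S$.
\item[(ii)] If $\nu'<\nu$ and $R>0$, then $R'_q>R_q$ for some $q\in S$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix a subchannel, and move its parameters linearly from $(\ell,\nu)$ to $(\ell',\nu')$ in unit time. The state moves continuously. The parameters for which it has a given support $A$ are described by linear inequalities, so they form a convex set. Hence, apart from finitely many points, the path splits into finitely many open intervals with constant support. On an interval with support $A$, the state restricted to $A$ is $M^A$ applied to the vector of levels minus noise. For $q\in S\cap A$ this gives
\begin{equation}\label{eq:deriv}
\dot x_q=\sum_{r\in A\setminus S}M^A_{qr}\,(\ell'_r-\ell_r)+(\nu-\nu')\,(M^A\one)_q .
\end{equation}
Every term is nonnegative by Lemma \ref{lem:inherit}. For $q\notin A$ we have $\dot x_q=0$. Thus $x'_q\ge x_q$ for $q\in S$. For such $q$ the level is fixed, so the rate \eqref{eq:rate} is a strictly increasing function of $x_q$. Summing over subchannels proves (i).

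For (ii), note that $R$ is finite because $\nu>0$. As $R>0$, we can choose a subchannel on which some user of $S$ is active in $x$. By continuity, $T=S\cap A$ is nonempty on the first interval of the path. Suppose that \eqref{eq:deriv} vanishes there for all $q\in T$. Then $M^A_{qr}=0$ for $q\in T$ and $r\in A\setminus T$, and $(M^A\one)_q=0$ for $q\in T$. So the principal submatrix $(M^A)_{TT}$ has zero row sums. This is impossible because $M^A$ is a P-matrix. Hence some $q\in S$ gains rate on this subchannel, and it loses none on the others.
\end{proof}

\begin{lemma}\label{lem:key}
Let $\lambda$ be the water levels of a GNE. If a $(\lambda',\nu')$-profile has rate vector at most $\Rs$, then $\lambda'\le\nu'\lambda$.
\end{lemma}
\begin{proof}
Otherwise $t=\max_q\lambda'_q/\lambda_q>\nu'$. Division by $t$ gives a $(\lambda'/t,\nu'/t)$-profile with the same rate vector. We have $\nu'/t<1$ and $\lambda'/t\le\lambda$, with equality in some component. By Lemma \ref{lem:comp}(ii), some user $q$ has rate greater than $\Rs_q$ in this profile, a contradiction.
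\end{proof}

\subsection{Proof of the theorems}

Lemma \ref{lem:key} with $\nu'=1$ shows that the water levels are nondecreasing in $\Rs$. In particular, two GNEs for the same $\Rs$ have the same levels. Since the $(\lambda,1)$-profile is unique, they coincide. This proves Theorem \ref{th:unique}. We turn to Theorem \ref{th:exact}.

(a) $\Leftrightarrow$ (c). Lemma \ref{lem:key} with $\nu'=0$ shows that (a) implies (c). The converse is Lemma \ref{lem:N}.

(b) $\Rightarrow$ (c). Let $\lambda$ be as in (b), and let $\lambda'\ge0$ be nonzero. Rescale $\lambda'$ so that $\lambda'\le\lambda$ with equality at some $q$. Lemma \ref{lem:comp}(i) with $\nu=\nu'=0$ gives $F^0_q(\lambda')\ge F_q^0(\lambda)>\Rs_q$.

(c) $\Rightarrow$ (b). By closedness and the compactness of $\{\lambda\ge0:\|\lambda\|_\infty=1\}$, condition \eqref{eq:N} also holds for $\Rs+\delta\one$ with some $\delta>0$. By Lemma \ref{lem:N}, this rate profile has a GNE, with levels $\lambda>0$. Lemma \ref{lem:comp}(i) with $\lambda'=\lambda$, $\nu=1$ and $\nu'=0$ gives $F^0(\lambda)\ge\Rs+\delta\one$. \qed

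\section{Proof of Corollary \ref{cor:explicit} and Proposition \ref{pr:examples}}\label{app:examples}

\subsection{Proof of Corollary \ref{cor:explicit}}

(a) System \eqref{eq:noiseless} is the same for all $k$ and has a unique solution. So a noiseless profile has the same rates on all subchannels. Every nonzero $x\ge0$ is the first state of a noiseless profile, namely the one with $\ell(1)=(I+B_1)x$. Therefore \eqref{eq:N} fails if and only if $Z_1(\Rs/N)\,x\le0$ for some nonzero $x\ge0$. Now apply (F1) and Theorem \ref{th:exact}.

(b) By Lemma \ref{lem:inherit}, $1-a_kb_k=\det(I+B_k)>0$. By scaling we may take $\lambda=(t,1)$. The solution of \eqref{eq:noiseless} is $(0,1)$ for $t\le a_k$ and $(t,0)$ for $t\ge1/b_k$. In between, it is $(t-a_k,\,1-b_kt)/(1-a_kb_k)$. Substitution in \eqref{eq:rate} shows that the two sums in the statement are the components of $F^0(t,1)$. Now apply Theorem \ref{th:exact}(b). \qed

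\subsection{Proof of Proposition \ref{pr:examples}}

Part (a) is a special case of (b).

(b) Since $\|B\|_\infty<1$, the matrix $I+B$ is nonsingular. The contraction $v\mapsto\one-Bv$ maps $[0,\one]$ into itself. So its fixed point $h=M\one$ satisfies $h\le\one$, and hence $h\geq\one-B\one>0$.

Fix $r$, let $C=\Omega\setminus\{r\}$, and let $b=(\beta_{qr})_{q\in C}$. By hypothesis $B_{CC}b\le b$. So the contraction $v\mapsto b-B_{CC}v$ has its fixed point $v$ in $[0,b]$. Extend $v$ by $v_r=0$. Then
\[
(I+B)(\mathbf e_r-v)=\big(1-(Bv)_r\big)\mathbf e_r ,
\]
and $(Bv)_r<1$ because $v\le\one$. Column $r$ of $M$ is thus a positive multiple of $\mathbf e_r-v$. Hence $M$ is a Z-matrix.

(c) The theorem of \cite{MMS} concerns symmetric nonnegative matrices $U$ with $U_{qr}\ge\min(U_{qs},U_{sr})$ for all $q,r,s$ and $U_{qq}>U_{qr}$ for all $r\neq q$. It states that $U$ is nonsingular and that $U^{-1}$ is a Z-matrix with positive row sums. The matrix $U=I+B$ meets these hypotheses.

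(d) The row sums of $B$ are less than $1$, and $d_{ss}\le d_{qs}$. For distinct $q,r,s$, the triangle inequality gives $d_{qr}\le d_{qs}+d_{ss}+d_{sr}\le3\max(d_{qs},d_{sr})$. Therefore
\[
\frac{\beta_{qs}\beta_{sr}}{\beta_{qr}}=\Big(\frac{d_{ss}d_{qr}}{d_{qs}d_{sr}}\Big)^a\le3^a\Big[\Big(\frac{d_{ss}}{d_{qs}}\Big)^a+\Big(\frac{d_{ss}}{d_{sr}}\Big)^a\Big].
\]
Sum over $s\notin\{q,r\}$ and apply (b). \qed

\section{Proof of Theorems \ref{th:general} and \ref{th:async}}\label{app:general}

We show that the best response is a contraction in the logarithms of the interference. For scalar power control, logarithmic metrics are used in this way in \cite{SL}.

\subsection{Invariant boxes}

Let $W_r(y_r)\in\mathbb R_+^N$ be the best response \eqref{eq:wf} to $y_r=(y_r(k))_k$, and define
\[
T(y)_q(k)=1+\sum_r\beta_{qr}(k)\,W_r(y_r)(k).
\]
The fixed points of $T$ correspond one-to-one to the GNEs. No subchannel carries more than the total rate, so $W_r(y_r)(k)\le\gamma_ry_r(k)$.

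For $c\ge1$ let $Y_c=\{y:\one\le y\le c\bar y\}$. Let $\bar y_{\max}$ be the largest entry of $\bar y$, and put $\theta=1-1/\bar y_{\max}\in[0,1)$. Since $B_k\Gamma\bar y(k)=\bar y(k)-\one$, every $y\in Y_c$ satisfies $T(y)\le\one+c(\bar y-\one)$. Thus
\begin{equation}\label{eq:boxes}
T(Y_c)\subseteq Y_{1+\theta(c-1)}\subseteq Y_c .
\end{equation}
Iterating this inclusion shows that every fixed point lies in $Y_1$.

\subsection{Contraction}

Join two points of $Y_c$ by a path on $[0,1]$ along which $\log y$ has constant derivative $z$. The path stays in $Y_c$. Put $x_r=W_r(y_r)$. If $A_r$ is the support of $x_r$, then
\[
\sum_{k\in A_r}\log\frac{\lambda_r}{n_r(k)\,y_r(k)}=\Rs_r .
\]
So the set of $\log y_r$ with a given support is described by linear inequalities, and the path splits into finitely many intervals with constant supports. On each of them, the derivative $u_r$ of $\log\lambda_r$ is the mean of $z_r(k)$ over $A_r$. Differentiating \eqref{eq:wf} gives
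\begin{equation}\label{eq:xdot}
\dot x_r(k)=x_r(k)\,u_r+y_r(k)\big(u_r-z_r(k)\big)\quad(k\in A_r),\qquad \dot x_r(k)=0\quad(k\notin A_r).
\end{equation}

Under (C1), choose $c>1$ with $\kappa=2c\max_{q,k}\sum_r\widehat\beta_{qr}(k)<1$. By \eqref{eq:xdot},
\[
|\dot T_q(k)|\le\|z\|_\infty\sum_r\beta_{qr}(k)\big(x_r(k)+2y_r(k)\big)\le\|z\|_\infty\big(T_q(k)-1+\kappa\big).
\]
Divide by $T_q(k)\le c\bar y_{\max}$ and integrate. This shows that $T$ is a contraction of $Y_c$ for the metric $\|\log y-\log y'\|_\infty$, with factor $1-(1-\kappa)/(c\bar y_{\max})$.

Under (C2), put $K=\widehat B\Diag\big(\sqrt{1+\gamma_r^2}\,\big)$. Choose $c>1$, $\kappa<1$ and $w>0$ with $cKw\le\kappa w$. The vectors $(u_r)_{k\in A_r}$ and $(z_r(k)-u_r)_{k\in A_r}$ are orthogonal, and they add up to the restriction of $z_r$ to $A_r$. Since $x_r\le\gamma_ry_r$, \eqref{eq:xdot} and the Cauchy--Schwarz inequality give
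\[
\|\dot x_r/y_r\|_2\le\sqrt{1+\gamma_r^2}\,\|z_r\|_2 ,
\]
where the quotient is entrywise. As $T\ge\one$ and $y\le c\bar y$, it follows that $\|\dot T_q/T_q\|_2\le c\sum_rK_{qr}\|z_r\|_2$. Hence $T$ is a contraction of $Y_c$, with factor $\kappa$, for the metric $\max_q\|\log y_q-\log y'_q\|_2/w_q$.

In both cases $T$ has exactly one fixed point in $Y_c$, so $\G$ has exactly one GNE.

Finally, assume \eqref{eq:threshold}. Let $\beta$ be the largest row sum of the $B_k$ and $\gamma=\max_q\gamma_q$, so that $\beta(\gamma+2)<1$. Then $\rho(\Gamma B_k)\le\beta\gamma<1$ and $\bar y_{\max}\le1/(1-\beta\gamma)$. Therefore $\sum_r\widehat\beta_{qr}(k)\le\beta/(1-\beta\gamma)<1/2$. This completes the proof of Theorem \ref{th:general}.

\subsection{Asynchronous convergence}

Attach to each user the vector $y_q$ against which it last waterfilled. After finitely many steps the initial powers are no longer used. From then on, these vectors follow a totally asynchronous iteration of $T$.

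Let $Y^0\supseteq Y^1\supseteq\cdots$ be Cartesian products over the users with $T(Y^j)\subseteq Y^{j+1}$, and suppose that the factors of $Y^0$ contain the vectors computed so far. Then, for each $j$, the iterates eventually stay in $Y^j$ \cite[Section 6.2]{BT}. Indeed, once only vectors from $Y^j$ are in use, every later update of a user lies in its factor of $Y^{j+1}$, and the older vectors eventually go out of use.

Apply this first to the boxes obtained by iterating \eqref{eq:boxes} from a large initial box. It follows that the iterates eventually stay in the box $Y_c$ on which $T$ is a contraction. Apply it again to the balls of $Y_c$ centered at the fixed point, which are Cartesian products for both metrics. Thus $y$ converges to the fixed point. By continuity of the $W_q$, the powers converge to the GNE. \qed

\section{Proof of Theorem \ref{th:maximal} and Propositions \ref{pr:sharp} and \ref{pr:np}}\label{app:neg}

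\subsection{Proof of Theorem \ref{th:maximal}}

We specify each subchannel by its interference matrix and a vector $\ell>0$, and set $n_s=1/\ell_s$ for all $s\in\Omega$. Water levels $\lambda$ then produce the levels $(\lambda_s\ell_s)_s$ on that subchannel.

Suppose first that $(I+B)v=0$ for some $v\ne0$. Choose $x>0$ with $x'=x+v>0$, and put $\ell=\one+(I+B)x$. Both $x$ and $x'$ are states for $(\ell,1)$. On two copies of this subchannel, $(x,x')$ and $(x',x)$ are distinct $(\one,1)$-profiles with the same positive rate vector. This proves (a) in the singular case.

Now let $M=(I+B)^{-1}$ exist. We construct a $(\one,1)$-profile, called the first profile, and a $(\theta,\nu)$-profile, called the second, such that every user has a smaller rate in the second.

\emph{Step 1: a subchannel with matrix $B$.} There are $q\in\Omega$ and $w\in\mathbb R^Q$ such that
\[
w_q=0,\qquad w_r>0\quad(r\ne q),\qquad \big(M(\one-w)\big)_q<0 .
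\]
Indeed, if some $(M\one)_q<0$, take $w$ small. Otherwise $M_{qr}>0$ for some $r\ne q$; take $w_r$ large and $w_s=1$ for $s\notin\{q,r\}$.

Put $v^\nu=M((1-\nu)\one-w)$. Choose $x>0$ with $x+v^0>0$, and let $\ell=\one+(I+B)x$. Then
\[
\ell-w=\nu\one+(I+B)(x+v^\nu)\qquad\text{for all }\nu .
\]
Taking $\nu=0$ shows that $\ell-w>0$. Define $\theta_s=1-w_s/\ell_s$, so that $\theta_q=1$ and $0<\theta_r<1$ for $r\ne q$.

For (b), take $\nu=0$. For (a), take $0<\nu<\min_s\theta_s$ so small that $x+v^\nu>0$ and $v_q^\nu<0$. The first profile uses the state $x$, and the second uses $x+v^\nu$. All rates are finite; when $\nu=0$ this holds because $B$ has no zero row. User $q$ has the same level in both states and less power in the second. By \eqref{eq:rate}, its rate in the second state is smaller by some $\delta>0$.

\emph{Step 2: the other users.} Choose $\tau>0$ such that
\[
(Q-1)\log(1+\tau/\varepsilon)<\delta,\qquad \tau+\varepsilon<\varepsilon/\theta_r\quad(r\ne q).
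\]
Let $L$ be large. For each $r\ne q$, add a subchannel with matrix $E_\varepsilon$ and
\[
\ell_r=\frac{\nu+L(1+\varepsilon\tau)}{\theta_r},\qquad \ell_q=\nu+L(\tau+\varepsilon),\qquad\ell_s=1\quad(s\notin\{q,r\}).
\]
By the choice of $\tau$, we have $\ell_q\le1+\varepsilon(\ell_r-1)$ for large $L$. So $(\ell_r-1)\mathbf e_r$ is a state for $(\ell,1)$, and we use it in the first profile. It gives user $r$ a rate of at least $\log L$.

For $L\ge1/\varepsilon$, the vector $L(\mathbf e_r+\tau\mathbf e_q)$ is a state for $((\theta_s\ell_s)_s,\nu)$, and we use it in the second profile. It gives user $q$ a rate of at most $\log(1+\tau/\varepsilon)$, user $r$ a rate of at most $\log(1+1/(\varepsilon\tau))$, and the others nothing.

Thus, for large $L$, the rate vectors $R$ and $R'$ of the first and second profiles satisfy $0<R'<R$. Put $\Rs=R$. The first profile is a GNE. If $\nu=0$, the second violates \eqref{eq:N}, which proves (b).

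\emph{Step 3: equalizing the rates.} Let $\nu>0$. Division by $\nu$ turns the second profile into a $(\theta/\nu,1)$-profile with rate vector $R'$, and $\theta/\nu>\one$. For a user $s$ and a number $0<g\le\log(\theta_s/\nu)$, consider a subchannel with matrix $E_\varepsilon$ and
\[
\ell_s=e^g\nu/\theta_s,\qquad \ell_r=\nu\quad(r\ne s).
\]
In the first profile all its levels are at most $1$, so it is idle. In the second profile only user $s$ is active on it, with rate $g$. Finitely many such subchannels raise $R'$ exactly to $R$. The two profiles are then GNEs of one game with different water levels. This proves (a).

The last assertion of the theorem follows from (a) and Theorem \ref{th:unique}. \qed

\subsection{Proof of Proposition \ref{pr:sharp}}

Let $s_+=e^R-1$ and $\phi(s)=(1+s)/(1+\beta s)^2$. Since $\beta(s_++2)>1$, we have $\phi'(s_+)<0$. Choose $s_-\in(0,s_+)$ with $\phi(s_-)>\phi(s_+)$, and put
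\[
y_\pm=\frac{1+\beta s_\mp}{1-\beta^2s_+s_-},\qquad x_\pm=s_\pm y_\pm,\qquad\lambda_\pm=x_\pm+y_\pm,\qquad\delta=\log\frac{1+s_+}{1+s_-}.
\]
These numbers are positive, and $y_\pm=1+\beta x_\mp$. Also $\lambda_+y_+/(\lambda_-y_-)=\phi(s_+)/\phi(s_-)<1$. So we can choose $N\ge2$ such that
\[
c=e^{-\delta/(N-1)}\,\lambda_-/y_+\ \ge\ \lambda_+/y_- .
\]

The game has $N$ subchannels and two teams of users, $(+,j)$ and $(-,j)$ for $j=1,\dots,N$. On subchannel $k$, the users $(+,k)$ and $(-,k)$ are the leaders. They have $n=1$ and hear only each other, with coefficient $\beta$. Every other user has $n=c$ and hears only the leader of its own team, with coefficient $\beta$. All row sums equal $\beta$, which gives the claims about $Z_k(\Rs)$ and $\widehat\beta$.

Give all users of team $\pm$ the water level $\lambda_\pm$, and let the leaders use the powers $x_\pm$. The leaders obtain the rates $R$ and $R-\delta$, respectively. A nonleader of team $\pm$ sees the noise plus interference $1+\beta x_\pm=y_\mp$. By the choice of $c$, nonleaders of team $+$ are silent, and nonleaders of team $-$ obtain the rate $\delta/(N-1)$. Each user is a leader exactly once, so every total rate is $R$. This is a GNE, and exchanging the teams gives a different one. \qed

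\subsection{Proof of Proposition \ref{pr:np}}

Consider first an isolated pair of users with mutual coefficient $g$ on both subchannels. If $g=1/2$, the pair has no GNE by Corollary \ref{cor:explicit}(a), because $Z_1(\Rs/2)=I-2B_1$ is singular.

If $g=2$, the pair has exactly two GNEs, in which the users occupy different subchannels with power $8$. These two allocations clearly satisfy \eqref{eq:wf}. Conversely, suppose that in a GNE one user occupies a single subchannel. The other then sees $y\ge17$ there and $y=1$ on the remaining subchannel. Its level is at most $9$, so it occupies only the remaining subchannel. Suppose instead that both users occupy both subchannels. Then $(I+B_1)x(k)=\lambda-\one$ for $k=1,2$, so $x(1)=x(2)$. The rate constraints give $x_1=2(1+2x_2)$ and $x_2=2(1+2x_1)$, which have no nonnegative solution.

We reduce from satisfiability of formulas in conjunctive normal form. For each variable, create a pair with $g=2$ that hears nobody else, and name its users after the two literals of that variable. A GNE of these pairs is a truth assignment, where a literal is true when its user occupies subchannel 1.

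For each clause, create a pair $a,a'$ with $g=1/2$. For each literal $z$ of the clause, let $a$ hear user $z$ on subchannel 1, and let $a'$ hear the complementary user $\bar z$ on subchannel 2, both with coefficient $1/2$. All other coefficients are zero.

If an assignment falsifies a clause, its pair receives no outside interference and cannot be in equilibrium. If the assignment satisfies the clause, put $a$ on subchannel 2 and $a'$ on subchannel 1, both with power $8$. Each sees $y=1$ on its own subchannel and $y\ge1+4+4=9$ on the other, so each plays a best response with level $9$. Hence a GNE exists if and only if the formula is satisfiable. \qed

\section{Proof of Theorem \ref{th:alg}}\label{app:alg}

Write $u=\log\lambda$. Let $X(u)$ be the $(\lambda,1)$-profile, let $F(u)=R(X(u))$, and let $u^\star$ correspond to the GNE.

\emph{The power update.} Put $U_k=I+B_k$. By (F1), there is a positive diagonal $D_k$ such that $D_kU_k^{-1}+U_k^{-T}D_k$ is positive definite. By congruence, so is $U_k^TD_k+D_kU_k$. Hence there is $\alpha_0>0$ such that, for $0<\alpha\le\alpha_0$, the map $(x(k))_k\mapsto((I-\alpha U_k)x(k))_k$ has operator norm $\kappa<1$ for the norm $\|x\|^2=\sum_kx(k)^TD_kx(k)$. The positive part is nonexpansive in this norm. By \eqref{eq:state}, $X(u^{(i)})$ is a fixed point of the $i$-th power update. Therefore
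\begin{equation}\label{eq:inner}
\|x^{(i+1)}-X(u^{(i)})\|\le\kappa\,\xi_i,\qquad\text{where}\quad \xi_i=\|x^{(i)}-X(u^{(i)})\| .
\end{equation}

\emph{The level update.} Put $d_i=\|u^{(i)}-u^\star\|_\infty$, $b=d_0+\xi_0+1$ and $\mathcal K=\{u:\|u-u^\star\|_\infty\le b\}$. Let $C\ge1$ be a common Lipschitz constant for $X$ and $F$ on $\mathcal K$ and for $R$ on the nonnegative orthant, with the maximum norm on $\mathbb R^Q$. The function $R$ is Lipschitz on the orthant because $y\ge\one$. We claim that, for some $\mu>0$,
\begin{equation}\label{eq:growth}
F(u^\star+t\one)\ge\Rs+\mu t\one,\qquad F(u^\star-t\one)\le\Rs-\mu t\one\qquad(0\le t\le b).
\end{equation}
By scaling, $F(u^\star+t\one)$ is the rate vector for the equilibrium levels and the noise $\nu=e^{-t}$. By the proof of Lemma \ref{lem:comp}, every rate on every subchannel is nondecreasing in $t$. Each user $q$ is active on some fixed subchannel for all $t$ near $0$. On that subchannel, \eqref{eq:deriv} and Lemma \ref{lem:inherit} give $-dx_q/d\nu\ge(M\one)_q>0$, except at finitely many points. This proves \eqref{eq:growth} for small $t$. Monotonicity extends it to $[0,b]$ with a smaller $\mu$.

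Let $\Phi(u)=u+\eta(\Rs-F(u))$, where $\sqrt\eta\,C\le1$. By Lemma \ref{lem:comp}(i), $F_q$ is nonincreasing in $u_r$ for $r\ne q$. Since also $\eta C\le1$, the map $\Phi$ preserves order on $\mathcal K$. Compare $u\in\mathcal K$ with $u^\star\pm\|u-u^\star\|_\infty\one$ and use \eqref{eq:growth}. This gives
\begin{equation}\label{eq:outer}
\|\Phi(u)-u^\star\|_\infty\le(1-\eta\mu)\,\|u-u^\star\|_\infty .
\end{equation}

\emph{Combining the updates.} Put $V_i=d_i+\sqrt\eta\,\xi_i$, so that $V_0\le b$. Suppose that $V_i\le b$. By \eqref{eq:outer},
\[
d_{i+1}\le(1-\eta\mu)\,d_i+\eta C\xi_i\le V_i ,
\]
so $u^{(i+1)}\in\mathcal K$. Moreover $\|u^{(i+1)}-u^{(i)}\|_\infty\le\eta C(d_i+\xi_i)$. With \eqref{eq:inner}, this yields $\xi_{i+1}\le\kappa\xi_i+\eta C^2(d_i+\xi_i)$. Hence
\[
V_{i+1}\le\big(1-\eta\mu+\eta^{3/2}C^2\big)\,d_i+\big(\kappa+\sqrt\eta\,C+\eta C^2\big)\sqrt\eta\,\xi_i .
\]
The constants $\kappa$, $\mu$ and $C$ do not depend on $\eta$. So the right-hand side is at most $(1-\eta\mu/2)V_i$ for all sufficiently small $\eta$. By induction, $V_i\le(1-\eta\mu/2)^iV_0$. Thus $u^{(i)}\to u^\star$ and $x^{(i)}\to X(u^\star)$ geometrically. \qed

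\end{document}
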